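\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[top=2cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remintro}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\eps}{\varepsilon}
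\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{R}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textit{Step #1.}}\ }

\title{Equivariant completions of algebraic groups\\ over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every torsor under a smooth connected algebraic group, over an arbitrary field, has a normal projective equivariant completion which is smooth at all points with separable residue field. For Weil restrictions along modular inseparable extensions, we construct equivariant completions which are regular everywhere. We deduce that every perfect algebraic group over a global or local field of very good characteristic has a regular equivariant completion.
\end{abstract}

\section*{Introduction}

In characteristic zero, the study of a homogeneous variety usually starts with the choice of a smooth equivariant completion, which exists by equivariant resolution of singularities. Over a field $k$ of characteristic $p>0$, normal projective equivariant completions still exist. However, as Michel Brion points out in \cite[Rem. 4.14]{Bri15}, it is not known whether one can find a regular completion, equivariant or not. The question already arises for a group acting on itself by translations.

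Two cases are well understood. Reductive groups have smooth toroidal completions, which originate in the work of Corrado De Concini, Claudio Procesi and Elisabetta Strickland (see \cite[Ch. 6]{BK}, and \cite{Nat} for reductive group schemes). In another direction, Bruno Laurent proved in \cite{Lau} that a normal almost homogeneous variety whose dimension exceeds that of its Albanese variety by $1$ has a unique normal equivariant completion, and that it is regular. There the boundary consists of homogeneous divisors, so that normality implies regularity. In higher Albanese codimension this is no longer true, and the completion has to be chosen with care.

When $k$ is imperfect, one meets wound unipotent groups, pseudo-reductive groups \cite{CGP} and the pseudo-abelian varieties of Burt Totaro \cite{Tot}. Many of them have no smooth completion at all (see \cite{Alf} or Example \ref{ex_not_smooth}), so the problem cannot be solved by descent from the algebraic closure. Call a point of a variety \emph{separable} if its residue field is a separable extension of $k$. A variety is regular at a separable point if and only if it is smooth there. Brion's question thus has two parts: to obtain smoothness at the separable points, and regularity at the others. We settle the first part for all groups.

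\begin{theointro}\label{theo_A}
Let $G$ be a smooth connected algebraic group over $k$ and let $E$ be a $G$-torsor. Then $E$ has a normal projective equivariant completion $X$ which is smooth at every separable point. More precisely, $E$ and all the separable points of $X$ lie in a smooth $G$-stable open subscheme $X^\circ$, and $X^\circ\setminus E$ is a normal crossings divisor.
\end{theointro}

In particular $X(K)=X^\circ(K)$ for every separable extension $K/k$. If $K$ is a local field, for instance a completion of a global field $k$, then $X(K)$ is a compact analytic manifold in which $E(K)$ has a normal crossings boundary.

The closest earlier statement is due to Ofer Gabber. He announced in \cite{Gab} that a group which contains neither $\G_a$ nor $\G_m$ over the separable closure has an equivariant completion with no separable point on the boundary (see also \cite{GGMB} and \cite[Sect. 6]{FG}). For smooth connected groups, this is the case $X^\circ=E$ of Theorem \ref{theo_A}.

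\bigskip
We then turn to the inseparable points. The basic examples of pseudo-reductive groups and of pseudo-abelian varieties are the Weil restrictions $\Res_{k'/k}(G')$, where $k'/k$ is purely inseparable and $G'$ is a reductive group or an abelian variety. One cannot complete them by completing $G'$, because inseparable Weil restriction does not preserve properness. Recall that $k'/k$ is \emph{modular} if it is a tensor product of simple extensions. This is automatic when $[k:k^p]\leq p^2$.

\begin{theointro}\label{theo_B}
Let $k'/k$ be a finite purely inseparable extension. Let $Y$ be a projective $k'$-variety with an action of a smooth connected $k'$-group $G'$, and let $U\subseteq Y$ be a smooth $G'$-stable dense open subscheme. Assume that one of the following conditions holds:
\begin{enumerate}
\item the variety $Y$ is smooth and $k'/k$ is modular;
\item the variety $Y$ is regular and $[k:k^p]=p$.
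\end{enumerate}
Then $\Res_{k'/k}(U)$ has a regular projective $\Res_{k'/k}(G')$-equivariant completion.
\end{theointro}

There is no restriction on the dimension or on $p$. Combined with the structure theory of Brian Conrad, Ofer Gabber and Gopal Prasad, this gives the next result, which applies to all global and local fields of positive characteristic. A smooth connected group is \emph{perfect} if it equals its derived group; it need not be pseudo-reductive. We say that $p$ is \emph{very good} for such a group if it is very good for the root system of its maximal reductive quotient over $\kb$. For $p\geq 7$, this only excludes the components of type $A_{mp-1}$.

\begin{theointro}\label{theo_C}
Assume that $[k:k^p]\leq p$. Let $G$ be a perfect smooth connected algebraic group for which $p$ is very good. Then every $G$-torsor has a regular projective equivariant completion.
\end{theointro}

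\begin{remintro}
These results do not answer Brion's question in full. We do not obtain regularity at the inseparable points for a general group, in particular for a general wound unipotent group, and we do not treat arbitrary homogeneous spaces.
\end{remintro}

\bigskip
To prove Theorem \ref{theo_A}, we first build $X^\circ$. It is usually not proper, but it satisfies the valuative criterion for all valuation rings with separable residue field. A compactness argument in the style of Zariski then removes the other separable points from a completion. The same criterion restricted to discrete valuation rings is known as pseudo-completeness. It goes back to Armand Borel and Jacques Tits, and was recently studied by Alexis Bouthier, K\c{e}stutis \v{C}esnavi\v{c}ius and Federico Scavia in \cite{BCS}. Like them, we compare a group with the Weil restriction of its geometric reductive or abelian quotient. The compactness argument requires valuations of arbitrary rank, which we handle with the relative perfection of Kazuya Kato \cite{Kat}.

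For Theorem \ref{theo_B}, we regard $Y$ as a fiber of a family with smooth total space. When $[k':k]=p$, the points of $\Res_{k'/k}(U)$ are curvilinear subschemes of length $p$ of this total space. We complete the space of these subschemes with the help of a weighted projective bundle. This is modelled on the jet bundles of Green--Griffiths and Demailly \cite{GG,Dem}; other completions of jet spaces in characteristic $p$ appear in \cite{GR}. The main point is that the total derivative defines a foliation \emph{without singularities} on our bundle. The quotient by this foliation has only tame quotient singularities, and a theorem of Daniel Bergh \cite{Ber} resolves them.

\bigskip
Section \ref{sect_prelim} contains the valuative criteria. Theorems \ref{theo_A}, \ref{theo_B} and \ref{theo_C} are proved in Sections \ref{sect_compl}, \ref{sect_weil} and \ref{sect_perfect} respectively. A lemma on central extensions is postponed to the appendix.

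\paragraph{Notations and conventions} The field $k$ has characteristic $p>0$. Its separable and algebraic closures are $k_s$ and $\kb$. Varieties are separated, of finite type and geometrically integral. Algebraic groups are group schemes of finite type, not necessarily smooth or affine. An equivariant embedding of a $G$-variety is an equivariant open immersion into another $G$-variety, and it is a completion if the target is proper. Unless we say otherwise, a group acts on itself by left translations.

A smooth connected unipotent group is \emph{wound} if it contains no copy of $\G_a$. A smooth connected affine group is \emph{quasi-reductive} if it has no non-trivial split unipotent normal subgroup. A smooth connected group is a \emph{pseudo-abelian variety} if it has no non-trivial smooth connected affine normal subgroup. These three properties are unaffected by extension of scalars to $k_s$ (see \cite[B.3]{CGP} and \cite{Tot}).

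\section{Preliminaries on separable points}\label{sect_prelim}

We shall use Mac Lane's criterion: a $k$-algebra $A$ is geometrically reduced if and only if
\begin{equation}\label{eq_maclane}
\textstyle\sum_i c_i f_i^p=0 \ \Longrightarrow\ f_i=0 \text{ for all } i,
\end{equation}
whenever $f_i\in A$ and the $c_i\in k$ are linearly independent over $k^p$.

A valuation ring $\oo$ is \emph{admissible} if it contains $k$ and its residue field $\kappa$ is separable over $k$. Its fraction field is always denoted by $K$. Let $Y$ be a separated $k$-scheme of finite type. A point of $Y(K)$ is \emph{integral} if it lies in $Y(\oo)$. This can be tested over any valuation ring $\oo'$ dominating $\oo$, since $\oo'\cap K=\oo$. We say that $Y$ is \emph{separably complete} if $Y(\oo)=Y(K)$ for every admissible $\oo$. The strict henselization of an admissible ring is admissible over $k_s$, so $Y$ is separably complete if and only if $Y_{k_s}$ is.

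For a $k$-algebra $R$, let $R^{(p)}=R\otimes_{k,\mathrm{Frob}}k$, viewed as a $k$-algebra through the second factor. The relative Frobenius is $\rho:R^{(p)}\to R$, $r\otimes c\mapsto cr^p$.

\begin{lemma}\label{lemma_rings}
Let $\oo$ be an admissible valuation ring.
\begin{enumerate}
\item If $k'/k$ is purely inseparable then $\oo\otimes_kk'$ is a valuation ring, admissible over $k'$, with the same value group as $\oo$.
\item The ring $\oo$ is dominated by an admissible valuation ring with divisible value group. If $[k:k^p]$ is finite, we can also require $\rho$ to be bijective for this ring and for its fraction field.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\oo\otimes_kk'$ is free and integral over $\oo$, and $\kappa\otimes_kk'$ is a field which is separable over $k'$. So this ring is local, and each of its elements is the product of an element of $\oo$ and a unit. This gives the first statement.

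A valuation can be extended so as to realize any prescribed extensions of its value group and of its residue field. Hence we can make the value group divisible. Assume that $[k:k^p]$ is finite. Extend a $p$-basis of $k$ to a $p$-basis of $\kappa$, and adjoin to $\kappa$ all the $p$-power roots of the added elements. The new residue field is still separable, and satisfies $\kappa=k\kappa^p$. Finally, replace $K$ with a maximal immediate extension, which is spherically complete.

Let $(c_i)$ be a basis of $k$ over $k^p$. By \eqref{eq_maclane} for $\kappa$, we have $v(\sum c_if_i^p)=\min v(f_i^p)$ for all $f_i\in K$. Thus $kK^p$ is a finite orthogonal sum of copies of $K^p$, so it is spherically complete. It has the same value group and residue field as $K$. Therefore $K=\bigoplus c_iK^p$ and $\oo=\bigoplus c_i\oo^p$.
\end{proof}

\begin{lemma}\label{lemma_bundle}
Let $H$ be a smooth subgroup of an algebraic group $G$, and let $Y$ be a separably complete $H$-scheme such that the fiber bundle $G\times^HY$ exists. A $K$-point of $G\times^HY$ is integral as soon as its image in $G/H$ is.
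\end{lemma}

\begin{proof}
We can assume that $\oo$ is strictly henselian. Then an $\oo$-point of $G/H$ lifts to $G$, and the fiber above it is isomorphic to $Y_\oo$.
\end{proof}

\begin{lemma}\label{lemma_wound}
Every wound unipotent group is separably complete.
\end{lemma}

\begin{proof}
We can assume that $k=k_s$. A wound group has a central series whose quotients are wound, commutative and killed by $p$ \cite[Prop. B.3.2]{CGP}. By Lemma \ref{lemma_bundle} with $Y=H$, it suffices to treat such a quotient. By results of Tits \cite[Prop. B.1.13 and Lemma B.1.7]{CGP}, it is the kernel of a $p$-polynomial $f(x_1,\dots,x_n)$ whose principal part $\sum c_ix_i^{q_i}$ has no non-trivial zero over $k$. There is no such zero over $\kappa$ either, since $\kappa$ is a filtered union of smooth $k$-algebras and these have $k$-points.

Let $x\in K^n$ be a zero of $f$ which is not integral. We can assume that the value group is divisible. Set $q=\max q_i$ and choose $\pi\in K$ with $v(\pi^q)=-\min v(x_i^{q_i})>0$. The elements $\pi^{q/q_i}x_i$ lie in $\oo$ and one of them is a unit. Reducing the equation $\pi^qf(x)=0$ gives a non-trivial zero of the principal part over $\kappa$, a contradiction.
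\end{proof}

For the rest of this section, $k$ is separably closed. If $H$ is an algebraic group, the closure $H^\natural$ of $H(k)$ is the largest smooth subgroup of $H$ \cite[Lemma C.4.1]{CGP}. It can have smaller dimension than $H$, yet it is the only part of $H$ which matters for integrality.

\begin{proposition}\label{prop_kernel}
Let $f:G\to G'$ be a morphism of algebraic groups with kernel $H$. Let $\oo$ be admissible and let $g\in G(K)$. If $f(g)$ is integral then so is the image of $g$ in $G/H^\natural$.
\end{proposition}

\begin{proof}
We first reduce to the case where $[k:k^p]$ is finite. Let $B$ be a $p$-basis of $k$. For a finite subset $B_0\subseteq B$, let $k_1$ be obtained by adjoining all the $p$-power roots of the elements of $B\setminus B_0$; it has $p$-basis $B_0$. As $B_0$ grows, the fields $k_1$ decrease and their intersection is $k$. The closures of the sets $H(k_1)$ in $H_{\kb}$ decrease too, so they stabilize at a smooth subgroup. Its smallest field of definition lies in all the $k_1$, hence this subgroup is $(H^\natural)_{\kb}$. So $(H_{k_1})^\natural=(H^\natural)_{k_1}$ for $B_0$ large, and by Lemma \ref{lemma_rings} we can replace $k$ with $k_1$.

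For a quasi-projective $k$-scheme $Y$, the functor $R\mapsto Y(R^{(p)})$ is now represented by a scheme $\Phi Y$ of finite type, namely the Weil restriction of $Y$ along the Frobenius of $k$. The map $\rho$ gives a natural morphism $\Phi Y\to Y$, under which the preimage of an affine open subscheme $V$ is the affine scheme $\Phi V$. Let $H_n$ be the image of the group morphism $\Phi^nH\to H$. These subgroups decrease, so we can fix $n$ with $H_n=H_{n+1}$.

We claim that $H_n$ is smooth. For $x\in R^{(p)}$ we have $x^p=\rho(x)\otimes1$. Hence, for every morphism of $k$-algebras $\varphi:A\to R^{(p)}$,
\[\textstyle\varphi\left(\sum c_if_i^p\right)=\sum\rho(\varphi(f_i))\otimes c_i.\]
If the $c_i$ are linearly independent over $k^p$ and $\sum c_if_i^p=0$, it follows that the $f_i$ vanish on $\Phi(\Spec A)$. Apply this to $\Spec A=\Phi^nV$, for $V$ affine and open in $H$. We find that if $\sum c_if_i^p$ vanishes on $H_n\cap V$, then the $f_i$ vanish on $H_{n+1}\cap V=H_n\cap V$. The claim follows from \eqref{eq_maclane}, and so $H_n\subseteq H^\natural$.

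The morphism $\Phi^nG\to G/H^\natural$ therefore factors through $I=\Phi^nG/\Phi^nH$. Since $\Phi$ preserves kernels, $I$ is a closed subgroup of $\Phi^nG'$. By Lemma \ref{lemma_rings}, we can assume that every morphism $\Phi Y\to Y$ is bijective on $K$-points and on $\oo$-points. Lift $g$ to $\Phi^nG(K)$. The image of this lift in $\Phi^nG'(K)$ is the unique lift of $f(g)$, so it is integral and lies in $I(\oo)$. Its image in $G/H^\natural$ is then integral.
\end{proof}

\begin{corollary}\label{cor_integral}
\begin{enumerate}
\item Every pseudo-abelian variety is separably complete.
\item Let $G$ be quasi-reductive and let $\pi:G_{\kb}\to Q$ be the quotient by the unipotent radical. If $\oo$ is admissible, then $g\in G(K)$ is integral if and only if $\pi(g)\in Q(\oo\otimes_k\kb)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $G$ is a pseudo-abelian variety, let $\pi:G_{\kb}\to Q$ be the quotient by the affine part given by Chevalley's theorem, so that $Q$ is proper. In both cases $\pi$ comes from a morphism $G_{k'}\to Q'$ over a finite purely inseparable extension $k'$. Let $H$ be the kernel of the corresponding morphism $G\to\Res_{k'/k}(Q')$. Then $H_{\kb}\subseteq\ker\pi$. Moreover $H^\natural$ is normalized by $G(k)$, hence by $G$. So its neutral component is trivial in the first case. In the second case it is unipotent, and it is wound because its largest split subgroup is normal in $G$ \cite[Th. B.3.4]{CGP}. We conclude by Proposition \ref{prop_kernel} and Lemmas \ref{lemma_bundle} and \ref{lemma_wound}.
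\end{proof}

\section{Equivariant completions}\label{sect_compl}

The field $k$ is again arbitrary. We first turn the valuative criterion into a statement about completions.

\begin{proposition}\label{prop_boundary}
Let $X^\circ$ be a normal quasi-projective variety with an action of a smooth connected algebraic group $G$. If $X^\circ$ is separably complete then it has a normal projective equivariant completion whose boundary contains no separable point.
\end{proposition}

\begin{proof}
Projective equivariant completions of $X^\circ$ exist by \cite[Th. 2]{Bri17}. They form a cofiltered system, as one sees by taking closures in products, and the transition morphisms send boundary to boundary. Since the image of a separable point is separable, it suffices to find one completion without separable boundary point and to normalize it. Assume that there is none.

For each completion $X$, let $\Xi(X)$ be the set of boundary points of $X_{k_s}$ which are separable and fixed by $G(k_s)$. This set is not empty. Indeed, the closure of a separable point is geometrically reduced, so the boundary has $k_s$-points. Their closure is geometrically reduced and $G$-stable, and its generic points lie in $\Xi(X)$ because $G$ is connected. By \eqref{eq_maclane}, the set $\Xi(X)$ is closed for the constructible topology, which is compact and Hausdorff. So there exists a compatible family of points $\xi_X\in\Xi(X)$. Let
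\[A=\bigcup_X\OO_{X_{k_s},\xi_X}\subseteq k_s(X^\circ).\]
This is a $G(k_s)$-stable local domain with separable residue field. After blowing up the boundary, we can restrict to the completions lying over a fixed one whose boundary is the support of a $G$-stable Cartier divisor $D$. Let $\pi\in A$ be a local equation of $D$.

We claim that the ideal $(f,h,\pi^n)$ is generated by one of $f$, $h$, $\pi^n$, for all $f,h\in A$ and $n\geq1$. Choose $X$ such that $f$ and $h$ are defined at $\xi_X$, and a coherent ideal $\mathcal{I}\supseteq\OO(-nD)$ on $X_{k_s}$ with stalk $(f,h,\pi^n)$ at $\xi_X$. Let $\mathcal{J}$ be the sum of the translates of $\mathcal{I}$ under $G(k_s)$. The product of the finitely many Galois conjugates of $\mathcal{J}$ descends to a $G$-stable ideal on $X$, trivial on $X^\circ$. Its blow-up belongs to our system, so $\mathcal{J}A$ is principal. As $A$ is local, $\mathcal{J}A$ is generated by $\gamma(a)$ for some $\gamma\in G(k_s)$ and $a\in\{f,h,\pi^n\}$. But $\mathcal{J}A$ is $G(k_s)$-stable, so it is generated by $a$. This proves the claim.

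Let $\mathfrak{p}=\bigcap_n\pi^nA$; it does not contain any power of $\pi$. If $f\notin\mathfrak{p}$ then the claim with $h=0$ shows that $f$ divides a power of $\pi$. Hence $\mathfrak{p}$ is prime. Applied to $f,h\notin\mathfrak{p}$ and $n$ large, the claim shows that one of $f$, $h$ divides the other. So $A/\mathfrak{p}$ is an admissible valuation ring. The morphism $\Spec A/\mathfrak{p}\to X$ sends the generic point to $X^\circ$ and the closed point to the boundary. This contradicts the separable completeness of $X^\circ$.
\end{proof}

Next, we extend the construction of toroidal embeddings to quasi-reductive groups. No classification is needed.

\begin{proposition}\label{prop_toroidal}
Every quasi-reductive group $G$ has a smooth quasi-projective $G\times G$-equivariant embedding $X^\circ$ which is separably complete, and such that $X^\circ\setminus G$ is a normal crossings divisor. If $G$ is reductive then $X^\circ$ is projective.
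\end{proposition}

\begin{proof}
Choose a maximal torus $T$ of $G$. We work over $k_s$ until the last step, and write $k$ for $k_s$. Let $\pi:G_{\kb}\to Q$ be the reductive quotient. We identify $T_{\kb}$ with a maximal torus of $Q$, choose a system of positive roots, and denote by $C\subseteq X_*(T)_{\mathbf{R}}$ the antidominant chamber.

Let $\lambda$ be a strictly dominant cocharacter whose centralizer is $Z=Z_G(T)$, and let $U^\pm=U_G(\pm\lambda)$ in the notation of \cite[Sect. 2.1]{CGP}. Multiplication identifies $U^-\times Z\times U^+$ with an open subscheme $\Omega$ of $G$. Since $\ker\pi$ is connected and solvable, $\Omega_{\kb}$ is the full preimage of the big cell of $Q$ \cite[2.1.8, 2.1.9 and 2.1.12]{CGP}. We let $t\in T$ act on $\Omega$ by $u^-zu^+\mapsto u^-ztu^+$. This action is free, and gives a decomposition $f=\sum f_\chi$ of every $f\in k[\Omega]$. For a cocharacter $\nu$, we define a valuation by
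\[v_\nu(f)=\min\{\langle\chi,\nu\rangle\mid f_\chi\neq0\}.\]

\step{1} \emph{If $\nu\in C$ then the restriction of $v_\nu$ to $k[G]$ is $G\times G$-invariant.}

Set $t=\nu(s)$ for a variable $s$. If $u\in U^+(k)$ then $\pi(t^{-1}ut)$ is integral over $\kb[[s]]$, so $t^{-1}ut\in G(k[[s]])$ by Corollary \ref{cor_integral}. Thus $U^+$ is contained in the closed subgroup $P_G(-\nu)$ of the elements $u$ such that $t^{-1}ut$ has a limit at $s=0$. Likewise $U^-\subseteq P_G(\nu)$.

Let $(\gamma_1,\gamma_2)$ be the generic point of $G\times G$, with residue field $L$. For $f\in k[G]$, let $w(f)$ be the order in $s$ of $f(\gamma_1t\gamma_2)$. Then $w$ is invariant, and $w\leq v_\nu$ by specialization. Conversely, write $\gamma_1=u_1^-z_1u_1^+$. The element $t^{-1}u_1^+t$ is integral and its reduction depends only on $\gamma_1$. Hence $t^{-1}u_1^+t\gamma_2$ lies in $\Omega(L[[s]])$, and we write it $u^-zu^+$. Then
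\[\gamma_1t\gamma_2=\left(u_1^-\,z_1tu^-t^{-1}z_1^{-1}\right)\cdot(z_1z)\,t\cdot u^+.\]
This is the translate by $t$ of a point of $\Omega(L[[s]])$, so $w\geq v_\nu$.

\step{2} \emph{Construction of $X^\circ$.}

Let $\Gamma$ be the finite group of automorphisms of $X_*(T)$ generated by the Weyl group of $Q$ and the Galois action. By \cite{CTHS}, there is a smooth projective $\Gamma$-stable fan in $X_*(T)_{\mathbf{R}}$. Its barycentric subdivision has the same properties. Moreover, an element of $\Gamma$ which stabilizes a cone of this subdivision fixes it pointwise. Hence the reflection hyperplanes are unions of cones, and the cones contained in $C$ form a fan $\Sigma$ with support $C$.

From now on, $\sigma$ denotes a maximal cone of $\Sigma$ and $\nu$ the generator of a ray. A $\Gamma$-invariant ample support function provides characters $\chi_\sigma$ and integers $a_\nu$ such that
\begin{equation}\label{eq_convex}
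\langle\chi_\sigma,\nu\rangle\geq a_\nu,\quad\text{with equality if and only if }\nu\in\sigma.
\end{equation}
Adding a large multiple of the sum of the positive roots, we make all the $\chi_\sigma$ regular dominant. The function $u^-tu^+\mapsto\chi_\sigma(t)$ is then a matrix coefficient of $Q$ whose non-vanishing locus is the big cell. After multiplying the $\chi_\sigma$ and the $a_\nu$ by a power of $p$, the pullback of this function to $G_{\kb}$ is an element $f_\sigma$ of $k[G]$. It has non-vanishing locus $\Omega$, and $v_\nu(f_\sigma)=\langle\chi_\sigma,\nu\rangle$.

Consider the graded algebra
\[B=\bigoplus_{n\geq0}B_n,\qquad B_n=\{f\in k[G]\mid v_\nu(f)\geq na_\nu\text{ for all }\nu\}.\]
By Step 1 it is $G\times G$-stable, and $f_\sigma\in B_1$. Since $k[\Omega]=k[G][1/f_\sigma]$, it follows from \eqref{eq_convex} that the degree $0$ part of $B[1/f_\sigma]$ is
\[\{f\in k[\Omega]\mid v_\nu(f)\geq0\text{ for all }\nu\in\sigma\}.\]
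Its spectrum is $\Omega_\sigma=\Omega\times^TT_\sigma$, where $T_\sigma$ is the smooth affine toric variety of $\sigma$. So $\Omega_\sigma$ is smooth and $\Omega_\sigma\setminus\Omega$ is a normal crossings divisor.

Let $V\subseteq B_1$ be the finite-dimensional $G\times G$-module generated by the $f_\sigma$, and let $X^\circ$ be the complement of its zero locus in $\Proj B$. Then $V$ has a basis of translates of the $f_\sigma$. Their non-vanishing loci are translates of the $\Omega_\sigma$ and cover $X^\circ$, so $X^\circ$ is a smooth quasi-projective variety. The inclusions $B_n\subseteq k[G]$ give an equivariant morphism $G\to X^\circ$, which restricts above $\Omega_\sigma$ to the inclusion of $\Omega$. Hence it is an open immersion with normal crossings boundary.

\step{3} \emph{The variety $X^\circ$ is separably complete.}

Let $\oo$ be admissible and set $\overline{\oo}=\oo\otimes_k\kb$. We first consider a point $g\in G(K)$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots. The wonderful completion of the adjoint group of $Q$ is covered by the translates of an open subscheme $\pi(U^-)\times\A^r\times\pi(U^+)$. This open subscheme meets the group along the big cell, and the torus maps to $\A^r$ by $(\alpha_1^{-1},\dots,\alpha_r^{-1})$ \cite[6.1.7 and 6.1.8]{BK}. The image of $g$ extends to an $\overline{\oo}$-point of the wonderful completion. As $G(k)$ is dense in $G$, we can translate $g$ by $G(k)\times G(k)$ and assume that this point lies in the above open subscheme. Then $g=u^-zu^+$, where $\pi(u^\pm)$ and the $\alpha_i(\pi(z))^{-1}$ are integral.

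Since $\oo$ and $\overline{\oo}$ have the same value group, there is $t\in T(K)$ such that $\pi(zt^{-1})\in T(\overline{\oo})$. By Corollary \ref{cor_integral}, the points $u^\pm$ and $zt^{-1}$ are integral. The morphism from the toric variety of $\Sigma$ to $\A^r$ is proper, because $\Sigma$ has support $C$. As $\alpha_i(t)^{-1}\in\oo$ for all $i$, we get $t\in T_\sigma(\oo)$ for some $\sigma$. Thus $g\in\Omega_\sigma(\oo)$.

Now let $x\in X^\circ(K)$ be arbitrary. By smoothness, $x$ lifts to a point of $X^\circ(K[[s]])$ whose generic point lies in $G$. The preimage $\oo'$ of $\oo$ in $K[[s]]$ is an admissible valuation ring of $K((s))$. So the lift belongs to $X^\circ(\oo')$, and setting $s=0$ gives $x\in X^\circ(\oo)$.

\step{4} \emph{Descent.}

The normalizer of $T$ is smooth, so its $k_s$-points surject onto the Weyl group of $Q$. Hence every Galois automorphism of $G_{k_s}$ preserves $T$ and $C$ after composition with an inner automorphism. This composite permutes the valuations $w$ of Step 1, compatibly with the $a_\nu$, and it permutes the $f_\sigma$. Since $B$ and $V$ are stable under inner automorphisms, they are Galois-stable, and $X^\circ$ descends to the original field.

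If $G$ is reductive, the construction commutes with extension of scalars to $\kb$. Over $\kb$, separably complete means proper.
\end{proof}

The split unipotent radical is handled by the following lemma.

\begin{lemma}\label{lemma_split}
Let $L$ be a smooth connected affine group and let $N$ be a split unipotent normal subgroup. Let $Y$ be a regular quasi-projective equivariant embedding of $L/N$. Then $L$ has an equivariant embedding $Y'$ which is a tower of $\PP^1$-bundles over $Y$. If $Y$ is smooth with normal crossings boundary, then so is $Y'$.
\end{lemma}

\begin{proof}
A composition series of $N$ factors $L\to L/N$ as a tower of $L$-equivariant $\G_a$-torsors between affine varieties. So let $Y$ be a regular equivariant embedding of an affine $L$-variety $Y_0$, and let $P\to Y_0$ be an equivariant $\G_a$-torsor. The reduced complement $D=Y\setminus Y_0$ is an $L$-stable Cartier divisor, because $Y_0$ is affine and $Y$ is regular.

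Write $P=Y_0\times\A^1$, with coordinate $z$ on $\A^1$. The function $z(gx)-z(x)$ on $L\times P$ comes from $L\times Y_0$, so it lies in $k[L]\otimes H^0(Y,\OO(nD))$ for some $n$. Hence $\mathcal{E}=\OO(nD)\oplus\OO z$ is an $L$-linearized subsheaf of the direct image of $\OO_P$. The sections $1$ and $z$ embed $P$ equivariantly in $\PP(\mathcal{E})$. The complement is the union of the preimage of $D$ and of a section. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_A}]
Assume first that $E=G$. Let $L$ be the largest smooth connected affine normal subgroup of $G$ and let $N$ be the largest split unipotent normal subgroup of $L$. Then $G/L$ is a pseudo-abelian variety and $L/N$ is quasi-reductive. Proposition \ref{prop_toroidal} and Lemma \ref{lemma_split} give a smooth quasi-projective equivariant embedding $Y$ of $L$, with normal crossings boundary. It is separably complete, being proper over a separably complete variety.

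Since $Y$ is normal and $L$ is connected and affine, $Y$ has an ample $L$-linearized line bundle (see \cite[Sect. 2]{Bri17}). So $X^\circ=G\times^LY$ exists as a quasi-projective variety \cite[Prop. 7.1]{MFK}. It is an equivariant embedding of $G$. \'Etale locally on $G/L$ it is a product with fiber $Y$, so it is smooth with normal crossings boundary. It is separably complete by Corollary \ref{cor_integral} and Lemma \ref{lemma_bundle}. Proposition \ref{prop_boundary} now provides $X$.

In general, $E$ is also a right torsor under the group $G_E$ of its $G$-automorphisms, which is a form of $G$. Let $X_E$ be the completion of $G_E$ that we have just constructed. The twist $E\times^{G_E}X_E$ exists by Galois descent of projective varieties. It is a $G$-equivariant completion of $E$ which becomes isomorphic to $X_E$ over $k_s$, so it has the required properties.
\end{proof}

\begin{example}\label{ex_not_smooth}
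Let $k'/k$ be a non-trivial finite purely inseparable extension and let $A\neq0$ be an abelian variety over $k'$. The group $G=\Res_{k'/k}(A)$ has no smooth projective completion $X$. Indeed, $G_{\kb}$ contains $\G_a$, so $X_{\kb}$ would be ruled and would carry free rational curves meeting $G_{\kb}$. These form a smooth open subscheme of the scheme of morphisms $\PP^1\to X$, so one of them would be defined over $k_s$. But every rational map from $\PP^1$ to $G$ over $k_s$ is constant, because it corresponds to a rational map from $\PP^1$ to $A$.
\end{example}

\section{Weil restrictions}\label{sect_weil}

In this section, $S$ is a smooth affine $\F_p$-scheme. Differentials and tangent bundles are relative to $S$. By an \emph{orbifold} we mean a separated Deligne--Mumford stack, smooth and of finite type over $S$, whose stabilizers are abelian of order prime to $p$. It is \emph{projective} over a scheme $T$ if it is proper over $T$ and its coarse space is projective over $T$. We need the following form of Bergh's theorem.

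\begin{proposition}\cite[Th. 1.2]{Ber}\label{prop_bergh}
For every orbifold $\XX$, there is a sequence $\XX'\to\XX$ of blow-ups and root constructions, with centers smooth over $S$, such that the coarse space of $\XX'$ is smooth over $S$. This sequence is functorial for base change on $S$ and for smooth stabilizer-preserving morphisms.
\end{proposition}

By functoriality, $\XX'\to\XX$ is an isomorphism over every open substack which is a scheme. If $\XX$ is projective over $T$ then so is $\XX'$. Indeed, root constructions do not change the coarse space, and for a blow-up some power of $\OO(1)$ descends to a relatively ample line bundle on the coarse space. The latter argument also applies to weighted projective bundles.

A \emph{foliation} on a smooth $S$-scheme $X$ is a subbundle $F\subseteq T_X$ which is stable under brackets and $p$-th powers. We recall the local form given by Cartier descent (see for instance \cite{Eke}). Locally there are \'etale coordinates $x_1,\dots,x_n,u_1,\dots,u_m$ such that $F$ is spanned by the $\partial/\partial x_a$. The sheaf of \emph{first integrals}, that is, of functions killed by $F$, is generated by $\OO_S$, the $p$-th powers and the $u_i$. It is the structure sheaf of a smooth $S$-scheme $X/F$ with coordinates $x_1^p,\dots,x_n^p,u_1,\dots,u_m$.

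This construction is \'etale local, so it applies to orbifolds. The morphism $\XX\to\XX/F$ is a finite flat universal homeomorphism which preserves the geometric stabilizers. The absolute Frobenius of $\XX$ factors through it, so an ample line bundle on the coarse space of $\XX$ yields one on the coarse space of $\XX/F$.

\bigskip
Let $F$ be a foliation of rank $n\geq1$ on an orbifold $\XX$. An \emph{arc} of $F$ over a ring $R$ is an $S$-morphism $\gamma:\Spec R[\eps]/(\eps^p)\to\XX$, with nowhere vanishing tangent vector at $\eps=0$, along which the first integrals are constant. Let $J\to\XX$ be the space of arcs, up to reparametrizations fixing $\eps=0$. It maps to the bundle $P\to\XX$ of lines in $F$.

Take coordinates as above, and consider the open subset of $P$ where $dx_1$ does not vanish on the line. Over it, an arc has a unique parametrization such that
\[\gamma^*x_1=x_1+\eps,\qquad\gamma^*x_a=\sum_{j=0}^{p-1}x_a^{(j)}\frac{\eps^j}{j!}\quad(2\leq a\leq n),\qquad\gamma^*u_i=u_i,\]
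where $x_a^{(0)}=x_a$. Thus the $x_a^{(1)}$ are coordinates on the fibers of $P\to\XX$. The morphism $J\to P$ is a bundle of affine spaces, with coordinates $x_a^{(j)}$ for $2\leq j\leq p-1$. On this chart, the \emph{total derivative} is the vector field
\[D=\frac{\partial}{\partial x_1}+\sum_{a=2}^n\sum_{j=0}^{p-2}x_a^{(j+1)}\frac{\partial}{\partial x_a^{(j)}}.\]
It satisfies $D^p=0$.

\begin{proposition}\label{prop_arcs}
The stack $J$ is dense and open in an orbifold $\Jb$ which is a weighted projective bundle over $P$. The total derivatives span a foliation of rank $1$ on $J$, which extends to a foliation $\Lambda$ on $\Jb$. These constructions do not depend on the coordinates.
\end{proposition}

\begin{proof}
We first compare two charts. The map
\begin{equation}\label{eq_taylor}
\theta:\OO_J\to\OO_J[\eps]/(\eps^p),\qquad\theta(f)=\sum_{j=0}^{p-1}D^jf\,\frac{\eps^j}{j!}
\end{equation}
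is a ring morphism. It agrees with $\gamma^*$ on the coordinates of $\XX$, hence on $\OO_\XX$. As $D^p=0$, we have $\theta\circ D=\partial_\eps\circ\theta$. Let $\tilde x,\tilde u$ be other coordinates. On the overlap, $\varphi=D\tilde x_1$ is an invertible function \emph{on $P$}. The parameter of the second chart is $\tilde\eps=\theta(\tilde x_1)-\tilde x_1$, and $\partial_\eps\tilde\eps=\theta(\varphi)$. So $\tilde D=\varphi^{-1}D$ satisfies $\theta\circ\tilde D=\partial_{\tilde\eps}\circ\theta$. Iterating and setting $\tilde\eps=0$, we get $\tilde x_a^{(j)}=\tilde D^j\tilde x_a$ and $\tilde D^p=0$. Therefore $\tilde D$ is the total derivative of the second chart.

Let $\mathcal{A}$ be the direct image of $\OO_J$ on $P$. On a chart, give weight $0$ to $\OO_P$ and weight $j-1$ to $x_a^{(j)}$ for $j\geq2$. Let $\mathcal{A}_i$ be the sheaf of polynomials of weight at most $i$. Then $D\mathcal{A}_i\subseteq\mathcal{A}_{i+1}$, and the same holds for $\tilde D$. Hence $\tilde x_a^{(j)}=\tilde D^{j-1}\tilde x_a^{(1)}$ lies in $\mathcal{A}_{j-1}$. By symmetry, the filtration does not depend on the chart. Its Rees algebra is locally
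\[\mathcal{R}=\bigoplus_{i\geq0}\mathcal{A}_is^i=\OO_P\big[s,\ y_a^{(j)}\big],\qquad y_a^{(j)}=s^{j-1}x_a^{(j)}\quad(2\leq j\leq p-1).\]
Let $W$ be the complement of the zero section in the relative spectrum of $\mathcal{R}$, and let $\Jb=[W/\G_m]$. It contains $J$ as the locus $s\neq0$. All the weights lie between $1$ and $p-1$. The stabilizer of a point of $\Jb$ embeds in the product of $\G_m$ and of a stabilizer of $\XX$, and meets $\G_m$ in some $\mu_i$ with $i<p$. So $\Jb$ is an orbifold.

The derivation $\Delta=sD$ of $\mathcal{R}$, with $\Delta s=0$, is homogeneous of degree $1$ and is well defined up to a unit of $\OO_P$. It satisfies
\[\Delta x_1=s,\qquad\Delta x_a^{(1)}=y_a^{(2)},\qquad\Delta y_a^{(j-1)}=y_a^{(j)}\quad(3\leq j\leq p-1);\]
for $p=2$ there are no variables $y$, and only the first formula is relevant. The tangent bundle of $\Jb$ pulls back to the quotient of $T_W$ by the Euler field $e$. So we must check that $\Delta$ is nowhere a multiple of $e$.

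At a point where $s\neq0$, the function $x_1$ is killed by $e$ but not by $\Delta$. At a point where $s=0$, take $j$ minimal such that some $y_a^{(j)}$ does not vanish. If $j=2$, then $x_a^{(1)}$ is killed by $e$ but not by $\Delta$. If $j>2$, then $e(y_a^{(j-1)})=(j-2)y_a^{(j-1)}$ vanishes at the point, while $\Delta y_a^{(j-1)}$ does not. Thus $\Delta$ defines a line subbundle $\Lambda$ of $T_{\Jb}$. It is a foliation because it is one on the dense open substack $J$.
\end{proof}

We shall apply this to a tower of extensions of degree $p$. The following notion contains what is needed to go from one stage to the next. Let $T$ be \'etale over $\A^d_S$, with coordinates $(t_1,\dots,t_d)$, and let $\UU$ be a smooth $T$-scheme. A \emph{flagged completion} of $\UU$ is an orbifold $\XX$, projective over $T$ and containing $\UU$ as a dense open substack, such that for $0\leq j<d$ the subbundle of $\Omega_\UU$ spanned by $dt_1,\dots,dt_j$ extends to a subbundle $M_j$ of $\Omega_\XX$. The morphism $\XX\to T$ need not be smooth.

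\begin{proposition}\label{prop_rotation}
Let $T^+$ be the quotient of $T$ by $\partial/\partial t_d$, with its coordinates taken in the order $(t_d^p,t_1,\dots,t_{d-1})$. A flagged completion $\XX$ of $\UU$ determines a flagged completion $\XX^+$ of $\UU^+=\Res_{T/T^+}(\UU)$. The construction is functorial for isomorphisms, and commutes with smooth base change on $S$ and \'etale base change on $T^+$.
\end{proposition}

\begin{proof}
The annihilator $F_j$ of $M_j$ is a foliation, since it is one on $\UU$. We apply Proposition \ref{prop_arcs} to $F=F_{d-1}$ and set $\XX^+=\Jb/\Lambda$. The functions on $T^+$ are first integrals of $F$, hence of $\Lambda$. So $\XX^+$ is an orbifold, projective over $T^+$. The functoriality is clear.

Let $J^\circ\subseteq J$ be the open subscheme of the arcs in $\UU$ on which $dt_d$ does not vanish. It is dense in $\Jb$. On $\UU$ we can take $x_1=t_d$ and $u=(t_1,\dots,t_{d-1})$. For an $R$-point of $T$, we have $\Spec R\times_{T^+}T=\Spec R[\eps]/(\eps^p)$, where the second projection has coordinates $(t_1,\dots,t_{d-1},t_d+\eps)$. So the parametrized arcs are exactly the sections of $\UU$ over this scheme, that is,
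\[J^\circ=\UU^+\times_{T^+}T.\]
Locally, the functions on $\UU^+$ are generated over $\OO_{T^+}$ by the coefficients $b_i$ of the expansions $\gamma^*f=\sum_{i<p}b_i\,(t_d+\eps)^i$, for $f\in\OO_\UU$. By \eqref{eq_taylor}, the derivation $D-\partial_\eps$ kills $\gamma^*f$ and $t_d+\eps$, so $Db_i=0$. Hence $D$ is the derivation $\partial/\partial t_d$ of the second factor, and $J^\circ/\Lambda=\UU^+$.

It remains to construct the flag. For $0\leq j\leq d-2$, let $M^+_{j+1}\subseteq\Omega_{\XX^+}$ be generated by the $d(h^p)$ for $h\in\OO_{\Jb}$, and by the differentials of the first integrals of $F_j$. Locally $M_j$ has a basis $du_1,\dots,du_j$, where the $u_i$ are first integrals of $F_j$. They are killed by $\Lambda$, and their differentials remain independent on $\Jb$ because $\Jb\to\XX$ is smooth. So $\Jb$ has local coordinates $(w,u_1,\dots,u_j,\dots)$ in which $\Lambda$ is spanned by $\partial/\partial w$. Then $(w^p,u_1,\dots,u_j,\dots)$ are coordinates on $\XX^+$.

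Writing $h=\sum_{i<p}h_iw^i$ with $h_i\in\OO_{\XX^+}$, we see that $d(h^p)$ is a multiple of $d(w^p)$. The first integrals of $F_j$ are generated by $\OO_S$, $p$-th powers and $u_1,\dots,u_j$. Therefore $M^+_{j+1}$ is the subbundle with basis $d(w^p),du_1,\dots,du_j$. On $\UU^+$ we can take $w=t_d$ and $u_i=t_i$, as required.
\end{proof}

The next lemma relates smoothness over $S$ to regularity over a field. It lets us treat fields which are not finitely generated.

\begin{lemma}\label{lemma_spread}
Let $t_1,\dots,t_d\in k$, and let $\partial_1,\dots,\partial_d$ be derivations of $k$ with $\partial_it_j=\delta_{ij}$. Let $k_0$ be a subfield killed by the $\partial_i$ and such that $k=k_0[t_1,\dots,t_d]$. Consider the triples $(S,T,\eta)$, where $T$ is \'etale over $\A^d_S$ and $\eta:\Spec k\to T$ has coordinates $(t_1,\dots,t_d)$ and sends $\OO(S)$ into $k_0$.
\begin{enumerate}
\item Every finite diagram of $k$-schemes of finite type is the pullback of a diagram of flat $T$-schemes, for some such triple. Smoothness, projectivity and fiberwise density of open subschemes can be preserved.
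\item If a $T$-scheme $\MM$ is smooth over $S$, then its pullback $\MM_\eta$ is regular.
\item Assume that $t_1,\dots,t_d$ is a $p$-basis of $k$. If $\MM$ is flat and proper over $T$ and $\MM_\eta$ is regular, then $\MM$ is smooth over $S$ after shrinking $T$ around $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram and its properties are defined over a finitely generated subring $R$ of $k$. After localizing, $R$ is \'etale over a polynomial ring $\F_p[c_1,\dots,c_N]$. Write each $c_l$ as a polynomial in the $t_i$ with coefficients in $k_0$. Let $S$ be the affine space over $\F_p$ with one coordinate for each of these coefficients. Evaluation of polynomials is a morphism $\A^d_S\to\A^N$, and we take for $T$ the pullback of $\Spec R$. This proves 1.

For the other statements, embed $\MM$ locally in $\A^n_T$, with coordinates $z$. As $T$ is \'etale over $\A^d_S$, the derivations $\partial/\partial t_i$ of $\OO_T$ are compatible with the $\partial_i$. If $\MM$ is smooth over $S$, it is locally defined by equations $f_1,\dots,f_r$ whose Jacobian matrix with respect to $(t,z)$ has rank $r$. Their images in $k[z]$ are then part of a regular system of parameters at every point of $\MM_\eta$. This proves 2.

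In the situation of 3, let $y\in\MM_\eta$. Choose $f_1,\dots,f_r$ in the ideal of $\MM$ whose images generate minimally the ideal of $\MM_\eta$ at $y$. By flatness and Nakayama's lemma, they define $\MM$ near the image of $y$. Since $\MM_\eta$ is regular and $\F_p$ is perfect, their differentials are independent at $y$ in $\Omega_{k[z]/\F_p}$. This module has basis $(dt,dz)$. So the Jacobian matrix has rank $r$, and $\MM$ is smooth over $S$ at the image of $y$. We conclude by properness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_B}]
We can assume that $k'\neq k$. In both cases we have
\[k'=k[\tau_1,\dots,\tau_d]/(\tau_i^{p^{e_i}}-t_i),\qquad1\leq e_1\leq\dots\leq e_d,\]
where the $t_i$ are $p$-independent in $k$. In the second case $d=1$ and $\tau_1$ is a $p$-basis of $k'$. Extend the $t_i$ to a $p$-basis of $k$, and let $k_0$ be generated over $k^p$ by the other elements of this basis. Then $k=k_0[t]$ and $k'=k_0[\tau]$, and Lemma \ref{lemma_spread} applies to both fields.

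\step{1} We spread out $Y$, $U$, $G'$ and the action to $\mathcal{Y}$, $\UU$, $\mathcal{G}'$ over a triple $(S,T',\eta')$ for $k'$. In the first case, $\mathcal{Y}$ is smooth over $T'$. In the second case, we can assume that it is smooth over $S$, and there is no condition on flags since $d=1$. So $\mathcal{Y}$ is a flagged completion of $\UU$. In the first case it is also a flagged completion over the base $\A^m_S$ given by the first $m$ coordinates, for every $m<d$.

\step{2} Coordinates can be moved out of the base. Namely, a flagged completion over $\A^1_S=\Spec\OO(S)[x_0]$ for coordinates $(x_1,\dots,x_l)$ is a flagged completion over $S$ for $(x_0,x_1,\dots,x_l)$: take the preimages of the $M_j$ under $\Omega_{\XX/S}\to\Omega_{\XX/\A^1_S}$.

For $r=e_d,e_d-1,\dots,1$ in turn, we proceed as follows. Let $m$ be the number of indices $i$ with $e_i<r$. Take $\A^m_S$ as the base and apply Proposition \ref{prop_rotation} $d-m$ times. This replaces each of the last $d-m$ coordinates with its $p$-th power and restores their order. As $m$ does not increase from one round to the next, the preceding observation allows us to continue.

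We end with a scheme $T$, \'etale over $\A^d_S$ with coordinates $\tau_i^{p^{e_i}}$, and with an orbifold, projective over $T$, in which $\Res_{T'/T}(\UU)$ is dense and open. Applying Proposition \ref{prop_bergh} and taking the coarse space, we obtain a scheme $\MM$. It is smooth over $S$, projective over $T$, and contains $\Res_{T'/T}(\UU)$ as a dense open subscheme.

\step{3} The action of the smooth $T$-group $\mathcal{G}=\Res_{T'/T}(\mathcal{G}')$ extends to $\MM$. Indeed, $\mathcal{G}$ is covered by open subschemes $\tilde T$ which are \'etale over some $\A^l_T$. Such a $\tilde T$ is \'etale over $T\times_S\tilde S$, where $\tilde S=\A^l_S$. By functoriality, Step 2 applied to $\mathcal{Y}\times_T\tilde T$ over $\tilde S$ yields $\MM\times_T\tilde T$. The inclusion $\tilde T\subseteq\mathcal{G}$ is a point of $\mathcal{G}'(T'\times_T\tilde T)$. It acts on $\mathcal{Y}\times_T\tilde T$, and hence on $\MM\times_T\tilde T$. The resulting morphisms $\tilde T\times_T\MM\to\MM$ extend the action on $\Res_{T'/T}(\UU)$. By density, they glue and define an action.

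\step{4} The image of $\eta'$ in $T$ lies over a $k$-point of $\A^d_S$. Since $T$ is \'etale over $\A^d_S$ and $k'/k$ is purely inseparable, it comes from a point $\eta:\Spec k\to T$, and $T'\times_T\Spec k=\Spec k'$. By Lemma \ref{lemma_spread}, the projective $k$-scheme $\MM_\eta$ is regular. It contains $\Res_{k'/k}(U)$ as an open subscheme. Both $\Res_{k'/k}(U)$ and $\Res_{k'/k}(G')$ are smooth and geometrically connected \cite[Prop. A.5.9]{CGP}. So the connected component of $\MM_\eta$ which contains $\Res_{k'/k}(U)$ is the required completion.
\end{proof}

\begin{corollary}\label{cor_p2}
Assume that $[k:k^p]\leq p^2$, and let $k'/k$ be finite and purely inseparable. If $U$ is a reductive group, an abelian variety or a flag variety over $k'$, then the homogeneous variety $\Res_{k'/k}(U)$ has a regular projective equivariant completion.
\end{corollary}

\begin{proof}
In each case $U$ has a smooth projective equivariant completion, so it suffices to check that $k'/k$ is modular. This is clear if $[k:k^p]\leq p$. Otherwise, let $e$ be maximal such that $k_1=k^{1/p^e}$ lies in $k'$. Then $k_1\not\subseteq k'^p$, so $\Omega_{k'/k_1}$ has dimension at most $1$ and $k'/k_1$ is simple. Hence there is a $p$-basis $(a,b)$ of $k_1$ such that $k'=k_1(a^{1/q})$ for some power $q$ of $p$. Then $k'=k(a^{1/q})\otimes_kk(b)$.
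\end{proof}

\section{Perfect groups}\label{sect_perfect}

In this section we assume that $[k:k^p]=p$. A product of regular varieties need not be regular, so we cannot treat the simple factors of a group separately. This is why Theorem \ref{theo_B} allows a regular $Y$.

\begin{lemma}\label{lemma_product}
Let $H=\prod_i\Res_{k_i/k}(G_i)$ be a finite product, where $k_i/k$ is a finite extension and $G_i$ is a reductive $k_i$-group. Let $Z$ be a finite central subgroup of $H$ of order prime to $p$. Then $H/Z$ has a regular projective equivariant completion.
\end{lemma}

\begin{proof}
Set $K_n=k^{1/p^n}$. Every finite extension of $k$ is separable over some $K_n$, and separable Weil restriction preserves reductivity. So $H=\prod_{n=0}^N\Res_{K_n/k}(L_n)$, where $L_n$ is a reductive $K_n$-group. Define
\[H_N=L_N,\qquad H_n=L_n\times\Res_{K_{n+1}/K_n}(H_{n+1}),\]
so that $H_0=H$. Each $L_n$ has a smooth projective equivariant completion by Proposition \ref{prop_toroidal}, and the product of a smooth variety and a regular one is regular. By descending induction, the second case of Theorem \ref{theo_B} gives a regular projective equivariant completion of each $H_n$. Let $X$ be the one obtained for $H$.

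By Lemma \ref{lemma_spread} with $d=1$ and $k_0=k^p$, we can spread out $X$, $H$ and $Z$ to $\XX$, $\mathcal{H}$ and $\mathcal{Z}$ over a triple $(S,T,\eta)$, with $\XX$ smooth over $S$. Then $[\XX/\mathcal{Z}]$ is an orbifold, projective over $T$, which contains the scheme $\mathcal{H}/\mathcal{Z}$. The group $\mathcal{H}$ acts on it because $\mathcal{Z}$ is central. The action and the projection $\mathcal{H}\times_T[\XX/\mathcal{Z}]\to[\XX/\mathcal{Z}]$ are smooth and stabilizer-preserving. So $\mathcal{H}$ acts on the coarse space $\MM$ given by Proposition \ref{prop_bergh}, and $\mathcal{Z}$ acts trivially by density. By Lemma \ref{lemma_spread}, the closure of $H/Z$ in $\MM_\eta$ is a regular completion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_C}]
If $k$ is perfect then all points are separable, and Theorem \ref{theo_A} applies. So we keep the assumption $[k:k^p]=p$. The hypotheses on $G$ hold for all its forms over $k$. Twisting as in the proof of Theorem \ref{theo_A}, we are reduced to the trivial torsor.

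A perfect group is affine. By Lemma \ref{lemma_split}, we can assume that $G$ is quasi-reductive. Let $W$ be its largest smooth connected unipotent normal subgroup, so that $W$ is wound and $G/W$ is pseudo-reductive and perfect. Since $p$ is very good, the Dynkin diagram has no edge of multiplicity $p$, and no isolated vertex if $p=2$. Under these conditions, every pseudo-reductive group is standard \cite[Th. 5.1.1]{CGP}. Being perfect, $G/W$ is therefore a central quotient $H/Z$, where $H=\prod\Res_{k_i/k}(G_i)$ and the $G_i$ are absolutely simple and simply connected \cite[Sect. 4.1]{CGP}.

The centers of the $G_i$ have order prime to $p$. The center of $H$ is the product of their Weil restrictions \cite[Prop. A.5.15]{CGP}, so $Z$ is finite of order prime to $p$. Lemma \ref{lemma_central}, applied over $k_s$, shows that $W$ is trivial. We conclude by Lemma \ref{lemma_product}.
\end{proof}

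\appendix

\section{Appendix}

\begin{lemma}\label{lemma_central}
Assume that $k$ is separably closed and that $[k:k^p]=p$. Let $H=\prod\Res_{k_i/k}(G_i)$, where the $G_i$ are simple and simply connected and $p$ is very good for them. Let $G$ be a perfect smooth connected group, and let $W$ be a wound normal subgroup such that there is an \'etale isogeny $H\to G/W$. Then $W$ is trivial.
\end{lemma}

\begin{proof}
Tori act trivially on wound groups, and a perfect group is generated by its tori \cite[Prop. B.4.4 and A.2.11]{CGP}. So $W$ is central. Hence $G(k)$ is a central extension of $(G/W)(k)$ by the group $W(k)$, which is killed by a power of $p$.

By the theorems of Steinberg and Matsumoto \cite{Ste,Mat}, the group $G_i(k_i)$ is perfect and the kernel of its universal central extension is a quotient of $K_2(k_i)$. In the symplectic case, this uses that $p$ is odd, so that every element of $k_i$ is a square and the symbol is bimultiplicative. The group $K_2(k_i)$ is $p$-divisible: the extension $k_i^{1/p}/k_i$ has degree $p$, and the projection formula for its norm gives $\{a,b\}=p\,N\{a^{1/p},b^{1/p}\}$. Thus each $G_i(k_i)\to(G/W)(k)$ lifts to $G(k)$. Two such lifts commute, since their commutator is a bimultiplicative map from perfect groups to $W(k)$. We obtain a morphism of abstract groups $\sigma:H(k)\to G(k)$ with $G(k)=\sigma(H(k))\cdot W(k)$. Its image contains the commutator subgroup of $G(k)$, so it is dense in $G$.

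The commutator map of $G$ factors through $G/W\times G/W$, so it induces a morphism $c:H\times H\to G$. Let $\alpha$ be a root of $G_i$, and let $h$ be a $k_i$-point of the maximal torus with $\alpha(h)\neq1$. For $x\in k_i$ we have
\[\sigma(u_\alpha(x))=c\big(h,\ u_\alpha(x/(\alpha(h)-1))\big).\]
So $\sigma$ is given by a morphism of varieties on the Weil restriction of each root group. The same holds for the coroots, because $\alpha^\vee(x)=w_\alpha(x)w_\alpha(1)^{-1}$ with $w_\alpha(x)=u_\alpha(x)u_{-\alpha}(-x^{-1})u_\alpha(x)$. As the $G_i$ are simply connected, $\sigma$ is therefore given by a morphism on the big cell of $H$. Finitely many translates of this cell cover $H$, so $\dim G\leq\dim H=\dim G/W$. Hence $W$ is trivial.
\end{proof}

\end{document}
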